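\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hgt}{ht}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Existence of non-K\"ahler invariant Einstein metrics on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=G/K$ be a non-symmetric flag manifold of $SU(n)$, $SO(n)$, $E_6$, $E_7$ or $E_8$, with any number of isotropy summands. We prove that $M$ carries a non-K\"ahler invariant Einstein metric, provided that its K\"ahler-Einstein metric of least volume is a non-degenerate solution of the Einstein equation. With no such hypothesis, we give a lower bound for the number of invariant Einstein metrics, counted with multiplicity. We deduce that almost all flag manifolds in each non-symmetric classical series, the symplectic ones included, carry non-K\"ahler Einstein metrics.
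\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric $g$ is Einstein when $\Ric_g$ is proportional to $g$. On a compact homogeneous space $G/K$ the invariant Einstein metrics are the positive solutions of a system of algebraic equations, and also the critical points of the scalar curvature at fixed volume \cite{Be}. The second description underlies the existence theorems of Wang and Ziller \cite{WZ}, of B\"ohm, Wang and Ziller \cite{BWZ}, and of B\"ohm \cite{Bo} and Graev (see \cite{BK}).

These theorems do not decide the basic question about a {\it generalized flag manifold}, that is, an adjoint orbit $M=G/K$ of a compact simple Lie group. Each invariant complex structure $J$ on $M$ already provides a K\"ahler-Einstein metric $g_J$, and the question is whether anything else exists. If $(G,K)$ is a symmetric pair, the invariant metric is unique up to scale. Otherwise we call $M$ {\it non-symmetric}, and the known examples suggest that a non-K\"ahler Einstein metric is always present.

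The evidence comes from solving the equations. This was done for two isotropy summands in \cite{AC2}, for three by Kimura \cite{Kim} and Arvanitoyeorgos \cite{Arv}, for four by Arvanitoyeorgos and Chrysikos \cite{AC}, and for five in \cite{ACS}. The spaces with $b_2=1$ are treated in \cite{CS}. For many summands, the constructions known to us impose extra symmetry, which leaves few unknowns \cite{Arv,Sak,AS}. Full flag manifolds of low rank have been studied by computer \cite{GM,BF}, and Newton polytopes give upper bounds for the number of isolated solutions \cite{Gr,BF}. The lack of a general existence theorem for non-K\"ahler solutions is pointed out in \cite{AC}, and we know of none proved since.

In this paper we prove such a theorem. Einstein metrics are normalized by $\Ric_g=g$. To each $J$ we attach a number $\lambda_J>0$, the least non-zero eigenvalue of the derivative of $g\mapsto\Ric_g$ at $g_J$ on invariant tensors (see (\ref{ray})). If $\lambda_J=1$, then $g_J$ is a degenerate solution.

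\medskip
{\sc Theorem A.} {\it Let $M=G/K$ be a non-symmetric flag manifold of $SU(n)$, $SO(n)$, $E_6$, $E_7$ or $E_8$, and let $g_{J_0}$ have the least volume among its invariant K\"ahler-Einstein metrics. If $\lambda_{J_0}\neq1$, or if $\lambda_J<1$ for some $J$, then $M$ admits a $G$-invariant Einstein metric which is not K\"ahler for any complex structure.}
\medskip

Let $r=b_2(M)$ and let $\KK(M)$ be the number of pairs $\pm J$. Let $\mathcal N(M)$ be the number of invariant Einstein metrics, counted with their multiplicities as solutions of the algebraic system. The multiplicity is infinite if the solution is not isolated among complex solutions. Put $\chi(M)=(-1)^r\mu(\fr k,\fr g)$, where $\mu$ is the M\"obius function of the finite lattice of subalgebras of $\fr g$ containing $\fr k$.

\medskip
{\sc Theorem B.} {\it Every flag manifold of $SU(n)$, $SO(n)$, $E_6$, $E_7$ or $E_8$ satisfies
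\[
\mathcal N(M)\ \geq\ \KK(M)+|\KK(M)-\chi(M)|.
\]
Moreover, $\mathcal N(M)=\KK(M)$ only if $(G,K)$ is a symmetric pair.}
\medskip

Table 1 evaluates the bound for several systems $R_{\fr t}$ of $\fr t$-roots. It agrees with the true number of Einstein metrics for all flag manifolds with two or three summands, and for the spaces $E_7/SU(4)\times SU(3)\times SU(2)\times U(1)$ and $E_8/SU(7)\times SU(2)\times U(1)$ of \cite{AC}.

\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
$R_{\fr t}$ & $\KK(M)$ & $\chi(M)$ & lower bound\\
\hline\hline
$A_r$ & $(r+1)!/2$ & $r!$ & $r\cdot r!$\\
$B_r$ & $2^{r-1}r!$ & $r!$ & $(2^r-1)\,r!$\\
$C_r$ & $2^{r-1}r!$ & $2^{r-1}(r-1)!$ & $2^{r-1}(2r-1)(r-1)!$\\
$BC_r$ & $2^{r-1}r!$ & $0$ & $2^r\,r!$\\
$\{\pm\xi,\dots,\pm m\xi\}$, $m=3,4,5,6$ & $1$ & $-1,-1,-2,-1$ & $3,3,4,3$\\
\hline
\end{tabular}

\smallskip
{\sc Table 1.} The bound of Theorem B.
\end{center}

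For $G=SU(n)$, $SO(n)$ and $Sp(n/2)$ the group $K$ is, respectively,
\[
S\Big(\prod_{i=1}^sU(n_i)\Big),\qquad \prod_{i=1}^sU(n_i)\times SO(n_0)\ \ (n_0\neq2),\qquad \prod_{i=1}^sU(n_i)\times Sp(n_0/2).
\]
A {\it series} is obtained by fixing the type of $G$, the number $s$, and whether or not the last factor is present. We leave out the Grassmannians, $SO(2n_1)/U(n_1)$ and $Sp(n_1)/U(n_1)$.

\medskip
{\sc Theorem C.} {\it There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}
\item For each unitary or orthogonal series there is a non-zero polynomial in the $n_i$ such that $M$ admits a non-K\"ahler invariant Einstein metric wherever this polynomial does not vanish.
\item In each symplectic series, the proportion of the spaces with $n\leq N$ which admit such a metric tends to $1$ as $N\to\infty$.
\item Every flag manifold of $SU(n)$ or $SO(n)$ with $s>1+C_0\log n$ admits such a metric.
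\item If $G=SU(n)$ or $SO(n)$ and $n_1+\dots+n_s\geq C_0\max(n_1,\dots,n_s)$, there are at least $\KK(M)\geq s!/2$ distinct such metrics. For $G=SU(n)$ and distinct $n_i$ they are pairwise non-homothetic.
\end{enumerate}}
\medskip

These results stop short of existence on every non-symmetric flag manifold. We cannot exclude the coincidence $\lambda_{J_0}=\min_J\lambda_J=1$. We know no example of it, and on a given space it is decided by linear algebra over $\mathbb Q$. For $Sp(\ell)$, $F_4$ and $G_2$ we prove Theorem A only in the case $\lambda_{J_0}>1$.

Sections 1 and 2 describe the Ricci tensor and its derivative at $g_J$. In Section 3 we compute the degree of the Einstein equation. Section 4 contains the main new idea: each $J$ determines a convex cone of metrics, with $g_J$ on its boundary, which traps a second Einstein metric when $\lambda_J<1$. In Section 5 we join the K\"ahler cones into a cycle, which forces a further critical point when $\lambda_{J_0}>1$. Section 6 treats the classical groups and Section 7 the isometric problem.

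\section{The Ricci tensor of generalized flag manifolds}

We use the standard description of flag manifolds (\cite{AP}, \cite[Section 2]{AC}). Let $B$ be the Killing form, $\fr g=\fr k\oplus\fr m$ the orthogonal decomposition, and $R=R_K\sqcup R_M$ the corresponding splitting of the roots. Let $\kappa$ be the restriction of roots to $\fr t=i\fr z(\fr k)$, where $\dim\fr t=r$, and let $R_{\fr t}=\kappa(R_M)$. The irreducible summands of $\fr m$ are inequivalent and correspond to the pairs $\pm\xi\in R_{\fr t}$.

Let $V$ be the space of functions $x:R_M\to\mathbb R$ with $x_\al=x_\be$ whenever $\kappa(\al)=\pm\kappa(\be)$. Taking coefficients with respect to $-B$ identifies the invariant symmetric $2$-tensors with $V$, and the invariant metrics with the set $V_+$ of positive functions. We write $\one$ for the constant function $1$. In sums and products over $\al$, each pair $\pm\al$ occurs once.

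A {\it triple} is a set $\tau=\{\pm\al,\pm\be,\pm\gamma\}\subset R_M$ with $\al+\be=\gamma$. Put $N_\tau=\frac12N_{\al,\be}^2$, where $N_{\al,\be}$ are the structure constants of a Weyl basis. If $a,b,c$ are the values of $x$ on the members of $\tau$, in any order, put
\[
T_a=\frac{a^2-(b-c)^2}{abc},\qquad T=T_a+T_b+T_c .
\]
We write $T^\tau_\al$ for the term belonging to $\al\in\tau$. One checks that
\begin{equation}\label{T}
T=\frac4c-\frac{(a+b-c)^2}{abc},\qquad T_b+T_c=\frac{2(b+c-a)}{bc},\qquad T_a=-a\frac{\partial T}{\partial a}.
\end{equation}
Written in terms of roots, the formula of Park and Sakane \cite{PS} is
\begin{equation}\label{ric}
\Ric_\al(x)=\frac12+\sum_{\tau\ni\al}N_\tau\frac{a^2-b^2-c^2}{bc}=\rho_\al+x_\al\sum_{\tau\ni\al}N_\tau T^\tau_\al\qquad(a=x_\al).
\end{equation}
Here $\rho_\al=\frac12-2\sum_{\tau\ni\al}N_\tau$ is the Casimir constant of $\fr k$ on the summand containing $\al$ \cite{WZ}. It is positive, as $\fr k$ has maximal rank.

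The Einstein metrics are the zeros in $V_+$ of
\[
\Psi(x)=\Ric(x)-x.
\]
The scalar curvature is $S=2\sum_\al\Ric_\al/x_\al$. By (\ref{T}), the function $F=\frac12S+\sum_\al\log x_\al$ satisfies
\begin{equation}\label{dF}
dF_x(h)=-\sum_\al \Psi_\al(x)\,h_\al/x_\al^2 .
\end{equation}

\section{K\"ahler-Einstein metrics}

\subsection{Additive and superadditive metrics}
Invariant complex structures $J$ correspond to chambers of $\fr t$, and thus to orderings $R_M^+$. Once $J$ is fixed, the positive roots of a triple are $\al,\be$ and $\gamma=\al+\be$. We call $\gamma$ its {\it top} and put
\[
D_\tau x=x_\gamma-x_\al-x_\be,\qquad \CC_J=\{x\in V_+: D_\tau x\geq0\text{ for all }\tau\}.
\]
We call $\CC_J$ the {\it superadditive cone}. A function $x\in V$ is {\it additive} if all $D_\tau x$ vanish. Equivalently, $x_\al=\al(H)$ on $R_M^+$ for some $H\in\fr t$. The additive metrics are exactly those which are K\"ahler for $J$, and one of them is $g_J=g_{-J}$ (\cite{AP}, \cite[Chapter 8]{Be}).

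If an invariant metric is K\"ahler for any complex structure, its K\"ahler form is harmonic and hence $G$-invariant. So the $g_J$ are the only zeros of $\Psi$ which are K\"ahler.

\begin{lemma}\label{disj}
If $\CC_J$ meets $\CC_{J'}$, then $J'=\pm J$. In particular, $g_J$ is the only K\"ahler zero of $\Psi$ in $\CC_J$.
\end{lemma}

\begin{proof}
Let $x$ lie in both cones. For either ordering the top of a triple is the member on which $x$ is largest. So on each triple the two orderings are equal or opposite. Let $\fr m'$ and $\fr m''$ be the subspaces on which $J'=J$ and $J'=-J$. No triple meets both, so $[\fr m',\fr m'']=0$ and $[\fr m',\fr m']\subset\fr k+\fr m'$. Then $\fr m'+[\fr m',\fr m']$ is an ideal orthogonal to $\fr m''$. As $\fr g$ is simple, $\fr m'$ or $\fr m''$ is zero.
\end{proof}

Write $(a,b,c)=(x_\al,x_\be,x_\gamma)$, with $\gamma$ the top. By (\ref{ric}),
\[
\Ric(x)=k+Q(x),
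\]
where $k\in V$ is constant and the triple $\tau$ contributes
\begin{equation}\label{Q}
-N_\tau\frac{a+c-b}{bc}D_\tau x,\qquad -N_\tau\frac{b+c-a}{ac}D_\tau x,\qquad N_\tau\frac{a+b+c}{ab}D_\tau x
\end{equation}
to $Q_\al$, $Q_\be$, $Q_\gamma$ respectively. Since $Q$ vanishes on additive metrics, $k=g_J$.

\subsection{The linearized equation}
Let $L=dQ_k$, so that $d\Psi_k=L-I$. For the inner product $\langle h,h'\rangle=\sum_\al h_\al h'_\al/k_\al^2$, formula (\ref{Q}) gives
\[
\langle Lh,h'\rangle=2\sum_\tau N_\tau\frac{D_\tau h\;D_\tau h'}{k_\al k_\be k_\gamma}.
\]
Thus $L$ is symmetric and non-negative, and its kernel is the $r$-dimensional space of additive functions. For non-symmetric $M$ there is at least one triple, and we define
\begin{equation}\label{ray}
\lambda_J=\min\big\{\langle Lh,h\rangle/\langle h,h\rangle:\ 0\neq h\perp\ker L\big\}.
\end{equation}
By (\ref{dF}) the Hessian of $F$ at $k$ is $\langle(I-L)\,\cdot\,,\cdot\,\rangle$. The tangent space to the metrics of fixed volume is $k^\perp$, and $k\in\ker L$. Hence if $\lambda_J>1$, then $g_J$ is a non-degenerate critical point of $S$ at fixed volume, with exactly $r-1$ positive directions. These are the familiar unstable directions given by harmonic $(1,1)$-forms \cite{CHI}. For the general theory of invariant stability see \cite{La}.

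\section{The degree of the Einstein equation}

In this section $G$ is any compact simple group. Degrees are Brouwer degrees over $0$.

\begin{prop}\label{deg}
The zeros in $V_+$ of the maps $\Psi+\eta\one$, $0\leq\eta\leq1$, lie in one compact set, and $\deg(\Psi+\eta\one,V_+)=\mu(\fr k,\fr g)$.
\end{prop}

For $\eta=0$ the compactness is known from \cite{BWZ}. The number $\mu(\fr k,\fr g)$ is the reduced Euler characteristic of the complex of intermediate subalgebras, so the formula is a counterpart, for the degree, of B\"ohm's theorem \cite{Bo}.

Call a union $A\subset R_M$ of sets $\kappa^{-1}(\pm\xi)$ {\it closed} if no triple has exactly two of its three members in $A$. Closed sets correspond to subalgebras containing $\fr k$. On positive functions on $A$ define
\[
\Phi^A_\al(x)=\frac{\rho_\al}{x_\al}+\sum_{\al\in\tau\subset A}N_\tau T_\al^\tau-1\qquad(\al\in A).
\]
For $A=R_M$ this is $\Psi_\al/x_\al$. For $\eta,\epsilon\geq0$ consider the system
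\begin{equation}\label{def}
\Phi^A_\al(x)+\eta/x_\al+\epsilon x_\al=0\qquad(\al\in A).
\end{equation}

\begin{lemma}\label{est}
There is $C>0$, depending only on $M$, such that all solutions of (\ref{def}) satisfy $x_\al\geq1/C$ and $\epsilon x_\al\leq1$. Suppose that along a sequence of solutions $(x,\eta,\epsilon)$ the $x_\al$ stay bounded on $A'\subset A$ and tend to infinity on $A\setminus A'$. Then $A'$ is closed, and $\epsilon x_\al\to1$ on $A\setminus A'$.
\end{lemma}

\begin{proof}
Where $x_\al$ is largest, all $T^\tau_\al$ are positive. This gives $\epsilon x_\al\leq1$.

Put $w_\al=3^{\#\{\be\in A:\,x_\be<x_\al\}}$. For a triple with values $a\leq b\leq c$ we claim that
\[
w_aT_a+w_bT_b+w_cT_c\geq T_c>0 .
\]
If $b=c$, all three terms are positive. If $b<c$, then $T_a,T_b\geq-T_c$ by (\ref{T}), while $w_c-w_a-w_b\geq1$. This proves the claim. Multiplying (\ref{def}) by $w_\al$ and summing, we obtain uniform bounds for all $\rho_\al/x_\al$ and all $T_c$.

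The first bound gives $x_\al\geq1/C$. The second shows that $c$ is bounded when $a$ and $b$ are, so $A'$ is closed. Finally, sum (\ref{def}) over $A\setminus A'$. A triple with three members in this set contributes $N_\tau T\leq4N_\tau/c$. A triple with two contributes $N_\tau(T_b+T_c)\leq4N_\tau/b$. Hence $\sum_{A\setminus A'}(1-\epsilon x_\al)\leq o(1)$, and each term is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deg}]
For $\epsilon=0$, Lemma \ref{est} gives compactness. So the degree is independent of $\eta$, and $d(A)=\deg\Phi^A$ is defined. Put $d(\emptyset)=1$. By the definition of $\mu$, it suffices to show that for every closed $A\neq\emptyset$,
\begin{equation}\label{rec}
\sum_{A'\subset A,\ A'\text{ closed}}d(A')=0 .
\end{equation}

The zeros of $\Phi^A+\epsilon x$ form a compact set, locally uniformly in $\epsilon>0$, and there are none for $\epsilon>C$. So this map has degree $0$ for every $\epsilon>0$.

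For each closed $A'\subset A$ choose a relatively compact open set $U_{A'}$ containing the zeros of $\Phi^{A'}$. On $A\setminus A'$ use the variables $y_\be=\epsilon x_\be$, and let
\[
W_{A'}=\{x|_{A'}\in U_{A'},\ |y_\be-1|<\tfrac12\text{ on }A\setminus A'\}.
\]
As $\epsilon\to0$, the map $\Phi^A+\epsilon x$ converges, locally uniformly in the variables $(x|_{A'},y)$, to the map with components
\[
\Phi_\al^{A'}-\sum\frac{N_\tau}{x_\al}\frac{(y_\be-y_\gamma)^2}{y_\be y_\gamma}\quad(\al\in A'),\qquad
y_\be-1+\sum\frac{N_\tau}{x_\al}\Big(\frac{y_\be}{y_\gamma}-\frac{y_\gamma}{y_\be}\Big)\quad(\be\notin A').
\]
The sums run over the triples through the given root with one member $\al$ in $A'$ and two members $\be,\gamma$ in $A\setminus A'$. Together with Lemma \ref{est}, this shows that for small $\epsilon$ all zeros lie in the disjoint sets $W_{A'}$.

Multiply both sums by $t\in[0,1]$. Looking at the largest and the smallest $y_\be$, we see that the second group of components vanishes only for $y\equiv1$. There the first group equals $\Phi^{A'}$. So this homotopy has no zeros on $\partial W_{A'}$, and the degree on $W_{A'}$ is $d(A')$. This proves (\ref{rec}).
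\end{proof}

We now justify Table 1. (Such complexes were studied by Rau\ss e; see \cite{BK}.) The number $\KK(M)$ is half the number of chambers. By Kostant \cite{Ko}, whenever $\xi,\zeta,\xi+\zeta\in R_{\fr t}$, the bracket of the $\fr t$-root spaces of $\xi$ and $\zeta$ is that of $\xi+\zeta$. So the closed sets are determined by the addition in $R_{\fr t}$.

If $R^+_{\fr t}=\{\xi,\dots,m\xi\}$, the non-empty closed sets consist of the multiples of some $j\xi$, $j\leq m$. With the arithmetic M\"obius function we get
\begin{equation}\label{mert}
\chi(M)=\sum_{j\leq m}\mu(j)=0,\,-1,\,-1,\,-2,\,-1\qquad(m=2,\dots,6).
\end{equation}

In general, M\"obius inversion gives $\mu(\fr k,\fr g)=\sum(-1)^{|Z|}$, summed over the sets $Z\subset R_{\fr t}^+$ which lie in no proper closed set. View the roots $e_i\pm e_j$ in $Z$ as edges of a graph. Recall that the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $j$ labelled vertices is $(-1)^{j-1}(j-1)!$. This is unchanged if two edges are available for each pair, since $-2+1=-1$.
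\begin{itemize}
\item For $A_r$ the graph must be connected, which gives $(-1)^rr!$.
\item For $B_r$ each component must contain some $e_i\in Z$. A component on $j$ vertices then has weight $(-1)^j(j-1)!$, and the total is $(-1)^rr!$.
\item For $BC_r$ the condition is the same. The roots $2e_i$ can be chosen freely, so the total is $0$.
\item For $C_r$ the graph must be connected, and these sets contribute $0$. We must remove those with no root $2e_i$ whose edges all become $e_i-e_j$ after sign changes. They contribute $2^{r-1}(-1)^{r-1}(r-1)!$.
\end{itemize}

\begin{corollary}
For all $r\geq2$ and $p\geq1$, the spaces $SO(2r+1)/U(1)^r$ and $Sp(rp)/U(p)^r$ admit non-K\"ahler invariant Einstein metrics.
\end{corollary}

\begin{proof}
The normalizer of $K$ commutes with $\Psi$ and permutes the $g_J$ transitively. If these were the only zeros, $\KK(M)$ would divide $\chi(M)$. But $0<\chi(M)<\KK(M)$.
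\end{proof}

For large $r$, explicit solutions on these spaces are given in \cite{Sak,AS}.

\section{Invariant Einstein metrics in the superadditive cone}

In this section $G$ is $SU(n)$, $SO(n)$, $E_6$, $E_7$ or $E_8$. For these groups all $N_\tau$ are equal. Fix $J$, and let $Dx$ be the vector $(D_\tau x)_\tau$.

\begin{lemma}\label{key}
There is a matrix $\mathcal L(x)$, indexed by the triples and continuous in $x\in V_+$, such that
\[
DQ(x)=\mathcal L(x)\,Dx ,
\]
and whose off-diagonal entries are $\leq0$ when $x\in\CC_J$.
\end{lemma}

\begin{proof}
Fix $\tau$, with positive roots $\al,\be,\gamma=\al+\be$ and values $a,b,c$, and put $D=c-a-b$. We compute $Q_\gamma-Q_\al-Q_\be$, omitting the common factor $N_\tau$. Any multiple of $D$ goes into the diagonal entry. This disposes of the contribution of $\tau$ itself. Let $P$ be the plane spanned by $\tau$.

\smallskip
{\it Other triples in $P$.} These exist only if $R\cap P$ is of type $B_2$ and lies in $R_M$. Its positive roots are then $\nu,\nu',\nu+\nu',\nu+2\nu'$, with values $p_1,p_2,p_3,p_4$, say. There are two triples $\tau_1,\tau_2$, with tops $\nu+\nu'$ and $\nu+2\nu'$. By (\ref{Q}), the contributions of $\tau_2$ to $D_{\tau_1}Q$ and of $\tau_1$ to $D_{\tau_2}Q$ are
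\[
-\Big(\frac{p_4+p_3-p_2}{p_2p_4}-\frac{p_4+p_2-p_3}{p_3p_4}\Big)D_{\tau_2}x,\qquad
-\Big(\frac{p_2+p_3+p_1}{p_1p_2}-\frac{p_2+p_3-p_1}{p_1p_3}\Big)D_{\tau_1}x .
\]
Both brackets are positive on $\CC_J$, where $p_3>p_2$.

\smallskip
{\it Triples not in $P$.} An {\it edge} is a pair $\{\nu,\nu+\delta\}\subset R\setminus P$ with $\delta\in\{\al,\be,\gamma\}$. Put $z_\nu=\pm x_\nu$ for $\nu\in\pm R_M^+$. The triples through $\delta$ which leave $P$ correspond to the pairs of opposite edges with both ends in $R_M$. By (\ref{Q}) such a triple contributes
\[
\frac{x_\delta^2-(z_{\nu+\delta}-z_\nu)^2}{x_\nu\, x_{\nu+\delta}}
\]
to $Q_\delta$.

The edges are partitioned into triangles. Indeed, if $\al,\be,\gamma$ are long, every root outside $P$ has Cartan integers $0,\pm1$ with them. It is therefore a weight of a trivial or a three-dimensional representation of the corresponding $\fr{sl}_3$. Otherwise $R=B_\ell$, and we may take $\tau=\pm\{e_1,e_2,e_1-e_2\}$. The triangles are then $\{\nu,\nu+e_1,\nu+e_2\}$ and $\{\nu,\nu-e_1,\nu-e_2\}$, with $\nu=\pm e_l$, $l\geq3$.

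It remains to compute the contribution $E$ of one pair of opposite triangles. After passing to the opposite triangle and exchanging $\al$ and $\be$ if necessary, the vertices are $\nu_0$, $\nu_1=\nu_0+\al$, $\nu_2=\nu_1+\be$, and their signs are as in one of the four cases below. The sign $0$ marks a root of $R_K$. Put $y_j=x_{\nu_j}$.

\smallskip
{\it Case $(0,+,+)$.} Here $y_1=a$, $y_2=c$ and $E=D(b+c-a)/(ac)$.

\smallskip
{\it Case $(-,0,+)$.} Here $y_0=a$, $y_2=b$ and $E=D(a+b+c)/(ab)$.

\smallskip
{\it Case $(+,+,+)$.} Put $u=y_1-y_0$ and $v=y_2-y_1$. Then $D_1=u-a$ and $D_2=v-b$ are entries of $Dx$, and
\begin{align*}
E&=\frac{c^2-(u+v)^2}{y_0y_2}-\frac{a^2-u^2}{y_0y_1}-\frac{b^2-v^2}{y_1y_2}\\
&=\frac{a+b+c}{y_0y_2}\,D-\frac{b\,(2y_1-u-a)}{y_0y_1y_2}\,D_1-\frac{a^2+u\,(2y_1-u+v+b)}{y_0y_1y_2}\,D_2 .
\end{align*}
On $\CC_J$ we have $y_1>u\geq a$ and $v\geq b$. So the coefficients of $D_1$ and $D_2$ are negative.

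\smallskip
{\it Case $(-,+,+)$.} Now $D_2=y_2-y_1-b$ and $D_3=c-y_0-y_2$ are entries of $Dx$, and $a-y_0-y_1=D_2+D_3-D$. Hence
\begin{align*}
E&=\frac{c^2-(y_0+y_2)^2}{y_0y_2}-\frac{a^2-(y_0+y_1)^2}{y_0y_1}-\frac{b^2-(y_2-y_1)^2}{y_1y_2}\\
&=\Big(\frac{a+y_0+y_1}{y_0y_1}+\frac{D_3}{y_0y_2}\Big)D-\Big(\frac{a+y_0+y_1}{y_0}-\frac{y_2-y_1+b}{y_2}\Big)\frac{D_2}{y_1}\\
&\qquad-\Big(\frac{a+y_0}{y_1}-\frac{a+y_0+b}{y_2}\Big)\frac{D_3}{y_0}.
\end{align*}
On $\CC_J$ we have $a\geq y_0+y_1$ and $y_2\geq y_1+b$. In the second bracket the first fraction is greater than $2$ and the other is less than $2$. The third bracket is positive because $a+y_0>y_1$ and $y_2\geq y_1+b$. So the coefficients of $D_2$ and $D_3$ are negative.
\end{proof}

Lemma \ref{key} says that the Ricci flow preserves $\CC_J$. We use it through the classical method of degree theory in cones.

\begin{prop}\label{cone}
For $0<\eta\leq1$, the map $\Psi+\eta\one$ has no zero in $V_+\cap\partial\CC_J$, and its degree on the interior of $\CC_J$ is $(-1)^r$.
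\end{prop}

\begin{proof}
Let $\al_1,\dots,\al_r$ be the simple roots in $R_M^+$. If $\al\in R_M^+$ and $\kappa(\al)=\sum f_i\kappa(\al_i)$, put
\[
\Hgt_\al=\sum f_i,\qquad (\Pi x)_\al=\sum f_ix_{\al_i}.
\]
Thus $\Pi$ is a projection onto the additive functions. A root of height $1$ is never a top. Every positive $\fr t$-root of greater height is the restriction of a top, since the nilradical is generated in height $1$. By induction, $x\geq\Pi x$ on $\CC_J$. Consider
\[
\Psi_t(x)=k+\eta\one-x+(1-t)Q(x)+2t(x-\Pi x),\qquad0\leq t\leq1 .
\]
If $x\in\CC_J$ and $D_\tau x=0$, Lemma \ref{key} gives $D_\tau\Psi_t(x)\leq-\eta$. So $\Psi_t$ has no zero in $V_+\cap\partial\CC_J$.

We next bound the zeros $x\in\CC_J$. In height $1$ we have $Q_\al\leq0$, so $x_\al\leq k_\al+1$. Hence $\Pi x$ is bounded. For $w\in\CC_J$, formula (\ref{Q}) gives
\begin{equation}\label{pos}
\sum_\al\frac{w_\al Q_\al(x)}{x_\al}\ \geq\ \sum_\tau N_\tau\frac{D_\tau w\;D_\tau x}{x_\al x_\be}\ \geq\ 0 .
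\end{equation}
Take $w=\Hgt^2$, for which $D_\tau w\geq2$. Then $\Psi_t(x)=0$ implies
\[
\sum_\al\frac{w_\al k_\al}{x_\al}+2(1-t)\sum_\tau N_\tau\frac{D_\tau x}{x_\al x_\be}\leq\sum_\al w_\al .
\]
This bounds $x$ from below. For $t\leq3/4$ it also gives $x_\gamma\leq x_\al+x_\be+Cx_\al x_\be$, and so an upper bound by induction on the height. For $t\geq3/4$ take $w=x$ in (\ref{pos}). Then $\sum Q_\al\geq0$, so $(2t-1)\sum x_\al\leq2t\sum(\Pi x)_\al$, and again $x$ is bounded.

The degree is therefore that of the affine map $\Psi_1$. Its linear part $I-2\Pi$ has determinant $(-1)^r$. Its zero $x=k+\eta(2\Hgt-\one)$ has $D_\tau x=\eta$, so it is an interior point.
\end{proof}

\begin{prop}\label{unst}
If $\lambda_J<1$, then $\CC_J$ contains a non-K\"ahler Einstein metric.
\end{prop}

\begin{proof}
Differentiating the identity of Lemma \ref{key} at $k$ gives $DL=\mathcal L(k)D$. An eigenvector $h$ of $L$ for $\lambda_J$ has $Dh\neq0$. So $\lambda_J$ is an eigenvalue of $\mathcal L(k)$. Hence for all $x$ in a neighbourhood $U$ of $k$, the matrix $\mathcal L(x)$ has an eigenvalue with real part less than $1$.

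Let $x$ be a zero of $\Psi+\eta\one$ in the interior of $\CC_J$, with $\eta>0$. Then $(\mathcal L(x)Dx)_\tau=D_\tau x+\eta$, and the signs in Lemma \ref{key} give
\[
\mathcal L_{\tau\tau}(x)-\sum_{\tau'\neq\tau}|\mathcal L_{\tau\tau'}(x)|\,\frac{D_{\tau'}x}{D_\tau x}>1 .
\]
Conjugate $\mathcal L(x)$ by the diagonal matrix with entries $D_\tau x$ and apply Gershgorin's theorem. All eigenvalues of $\mathcal L(x)$ have real part greater than $1$, so $x\notin U$.

Such zeros exist for all small $\eta$ by Proposition \ref{cone}. By Proposition \ref{deg} they accumulate, as $\eta\to0$, at a zero of $\Psi$ in $\CC_J\setminus\{k\}$. It is not K\"ahler, by Lemma \ref{disj}.
\end{proof}

\section{Existence and number of non-K\"ahler Einstein metrics}

Let $\mathcal M_1=\{x\in V_+:\prod x_\al=1\}$, with its complete $L^2$ metric. We use two known results.
\begin{itemize}
\item For each $\epsilon>0$, the function $S$ on $\mathcal M_1$ satisfies the Palais--Smale condition on $\{S\geq\epsilon\}$ \cite[Theorem A]{BWZ}.
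\item Under this condition, suppose that $[\epsilon,S_0)$ contains no critical value and that the level $S_0$ contains finitely many critical points. Then $\{S\geq S_0\}$ is a deformation retract of $\{S\geq\epsilon\}$. This is the second deformation lemma \cite[Chapter I]{Ch}.
\end{itemize}

\begin{prop}\label{stab}
Let $M$ be a non-symmetric flag manifold of any compact simple group. If $\lambda_{J_0}>1$, then $M$ admits a non-K\"ahler invariant Einstein metric.
\end{prop}

\begin{proof}
Suppose that the $g_J$ are the only zeros of $\Psi$. If $r=1$ there is a single zero, of local degree $\operatorname{sign}\det(L-I)=-1$. Proposition \ref{deg} then gives $\chi(M)=1$, contrary to (\ref{mert}).

Let $r\geq2$ and $d=|R_M^+|$. Write $\hat x\in\mathcal M_1$ for the multiple of $x$, so that $S(\hat x)=S(x)(\prod x_\al)^{1/d}$. The least critical value is $S_0=S(\hat g_{J_0})>0$. Put $X=\{S\geq S_0\}\subset\mathcal M_1$. If $x$ is K\"ahler for $J$ and $k=g_J$, the inequality of the means gives
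\begin{equation}\label{am}
S(\hat x)=2\Big(\sum_\al\frac{k_\al}{x_\al}\Big)\Big(\prod_\al x_\al\Big)^{1/d}\geq2d\Big(\prod_\al k_\al\Big)^{1/d}=S(\hat g_J)\geq S_0 .
\end{equation}

For small $\theta>0$ define a map on the real projective space of $\fr t$ by
\[
f:\mathbb P(\fr t)\to\mathcal M_1,\qquad f[H]=\hat x,\qquad x_\al=\max(|\al(H)|,\theta)\quad(|H|=1).
\]
These metrics satisfy the three triangle inequalities on every triple. On the convex cone defined by those inequalities all $T_\al^\tau\geq0$, so $S\geq2\sum\rho_\al/x_\al>0$. Hence $f$ is null-homotopic in $\{S\geq\epsilon\}$ for some $\epsilon\in(0,S_0)$.

Suppose that $|\al(H)|\leq\theta$ for some $\al$. Since $\max_\be|\be(H)|$ is bounded below, we get $S(f[H])\geq c\,\theta^{-1}\theta^{(d-1)/d}$, which exceeds $S_0$ for small $\theta$. At all other points $f[H]$ is K\"ahler and (\ref{am}) applies. So $f$ maps into $X$. By the deformation lemma, $f$ is null-homotopic in $X$.

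On the other hand, by Lemma \ref{disj} the point $\hat g_{J_0}$ has exactly one preimage $p$, and $f$ is an immersion near $p$. By the Morse lemma there are coordinates at $\hat g_{J_0}$ with
\[
S=S_0+|u|^2-|v|^2,\qquad u\in\mathbb R^{r-1}.
\]
Locally $X=\{|v|\leq|u|\}$. So $u$ vanishes on $X$ only at $\hat g_{J_0}$, and $u\circ f$ is a local diffeomorphism at $p$. By excision, the map
\[
H_{r-1}(\mathbb P(\fr t),\mathbb P(\fr t)\setminus p;\mathbb Z_2)\to H_{r-1}(X,X\setminus\hat g_{J_0};\mathbb Z_2)
\]
is injective. Thus $f$ sends the fundamental class to a non-zero element of $H_{r-1}(X;\mathbb Z_2)$. Since $r-1\geq1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{unst} if some $\lambda_J<1$, and Proposition \ref{stab} if $\lambda_{J_0}>1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $\mathcal N(M)<\infty$. Take small disjoint complex balls about the positive zeros of $\Psi$. For small $\eta>0$ the map $\Psi+\eta\one$ has exactly $\mathcal N(M)$ zeros in these balls, with multiplicity. By the compactness in Proposition \ref{deg}, they include all its positive zeros. The multiplicity of a real zero is at least the absolute value of its local degree.

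By Proposition \ref{cone}, the local degrees add up to $(-1)^r$ in each of the $\KK(M)$ disjoint cones $\CC_J$. By Proposition \ref{deg}, they add up to $(-1)^r(\chi(M)-\KK(M))$ outside these cones. This gives the inequality.

If $\mathcal N(M)=\KK(M)$, the $g_J$ are the only zeros and all are non-degenerate. By Theorem A the pair $(G,K)$ is symmetric.
\end{proof}

\section{Invariant Einstein metrics on flag manifolds of the classical groups}

\subsection{The Einstein equation}
Put $\sigma=0,-1,1$ for $SU(n)$, $SO(n)$, $Sp(n/2)$ respectively, and $n'=n+2\sigma$. Let
\[
(m_1,\dots,m_q)=\begin{cases}(n_1,\dots,n_s)&(\sigma=0),\\ (n_1,\dots,n_s,n_0,n_s,\dots,n_1)&(\sigma\neq0),\end{cases}
\]
omitting $n_0$ if it is zero. Put $\bar\imath=q+1-i$. An invariant metric is given by numbers $x_{ij}=x_{ji}$, $i\neq j$, subject to $x_{ij}=x_{\bar\imath\bar\jmath}$ when $\sigma\neq0$. In the orthogonal case $x_{i\bar\imath}$ is absent if $n_i=1$.

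We have $N_\tau=1/(4n')$, doubled for the symplectic triples containing a long root. So (\ref{ric}) becomes
\begin{equation}\label{cl}
\Ric_{ij}=\frac12+\frac1{4n'}\sum_{l\neq i,j}\big(m_l+\sigma\delta_{l\bar\imath}+\sigma\delta_{l\bar\jmath}\big)\frac{x_{ij}^2-x_{il}^2-x_{jl}^2}{x_{il}x_{jl}} .
\end{equation}
After reordering $n_1,\dots,n_s$ and applying an automorphism, any $J$ is the standard one, for which additivity means $x_{il}=x_{ij}+x_{jl}$ for $i<j<l$.

Lay consecutive intervals $I_1,\dots,I_q$ of lengths $m_1,\dots,m_q$ on a line. Let $t_{ij}$ be the distance between the midpoints of $I_i$ and $I_j$. Evaluating (\ref{cl}) on an additive metric gives
\begin{equation}\label{kos}
|n'k_{ij}-t_{ij}|\leq1,\qquad n'k_{ij}=t_{ij}\quad\text{for }i,j\leq s .
\end{equation}

We call (\ref{cl}) with $\sigma=0$, $n'=\sum m_l$ and real weights $m_l>0$ the {\it model system}. It depends only on the ratios of the weights. If $h_{ij}$, $i<j$, is extended antisymmetrically, its operator $L$ is
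\[
(L^mh)_{ij}=\frac12\sum_{l\neq i,j}\frac{m_l\,t_{ij}}{t_{il}\,t_{jl}}\,(h_{ij}+h_{jl}+h_{li}).
\]
Let $\sigma\neq0$, and let $n\to\infty$ while the ratios $m_l/n$ tend to positive limits. Then (\ref{cl}) converges, with its derivatives, to a model system with {\it palindromic} weights $m_l=m_{\bar l}$, restricted to the invariant subspace $x_{ij}=x_{\bar\imath\bar\jmath}$.

\subsection{A fixed number of factors}

\begin{lemma}\label{gen}
The rational function $\det(L^m-I)$ does not vanish identically on palindromic weights.
\end{lemma}

\begin{proof}
This is clear for $q\leq2$. Let $q\geq3$, put $m_1=m_q=0$, and call $2,\dots,q-1$ the inner indices. Then $L^m$ is block triangular, with the following diagonal blocks.
\begin{itemize}
\item The operator of the inner weights, to which induction applies.
\item On $h_{1q}$, the scalar $\frac12\sum_lm_l(1/t_{1l}+1/t_{lq})\geq2$.
\item On $v_i=h_{1i}$, with $u_i=1/t_{1i}$, the operator
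\[
(\mathcal Bv)_i=\frac12\sum_{l\neq i}\frac{m_lu_l^2}{|u_i-u_l|}(v_i-v_l),
\]
and its mirror image on the $h_{iq}$.
\end{itemize}
A product of non-zero rational functions is non-zero. So it suffices to show that $1$ is not an eigenvalue of $\mathcal B$ when all inner weights equal $1$. In that case $u_i-u_{i+1}=u_iu_{i+1}$.

Suppose that $\mathcal Bv=v\neq0$. Then $v$ is not constant. After multiplying $v$ by a scalar, the largest of the quotients $(v_i-v_{i+1})/(u_i-u_{i+1})$ equals $1$. Let it be attained at $i$, and put $j=i+1$. The sequence $w=u-v$ is non-increasing and $w_i=w_j$. Hence
\[
(\mathcal Bw)_i-(\mathcal Bw)_j=\frac12\sum_{l\neq i,j}u_l^2(w_i-w_l)\Big(\frac1{|u_i-u_l|}-\frac1{|u_j-u_l|}\Big)\leq0 .
\]
It follows that
\[
u_iu_j=v_i-v_j=(\mathcal Bv)_i-(\mathcal Bv)_j\geq(\mathcal Bu)_i-(\mathcal Bu)_j=\tfrac12(u_i^2+u_j^2),
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem C (1)]
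When $n_1,\dots,n_s\geq2$, the determinant of $d\Psi$ at the standard $g_J$ is a rational function of the $n_i$. It is non-zero by Lemma \ref{gen} and the limit described above. Multiply together its numerators for all orderings of $n_1,\dots,n_s$, and multiply the result by $\prod_{i\geq1}(n_i-1)$. Where this polynomial is non-zero, $M$ is non-symmetric and no $\lambda_J$ equals $1$. So Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem C (2)]
The proofs of Section 4 apply to the model system. Positive roots become pairs $i<j$, counted with weight $m_im_j$. Triples become sets $\{i,j,l\}$, counted with weight $m_im_jm_l$. The triangles of Lemma \ref{key} correspond to the choices of a fourth index. For palindromic weights the homotopy $\Psi_t$ preserves the subspace $x_{ij}=x_{\bar\imath\bar\jmath}$, and we work in this subspace.

Fix positive palindromic weights with $\det(L^m-I)\neq0$ for all orderings of the first $s$ weights. We claim that all symplectic spaces with $n$ large and with nearby ratios admit a non-K\"ahler Einstein metric. By Lemma \ref{gen} the excluded ratios form a closed null set, so the claim and a compactness argument give (2).

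If the model has $\lambda>1$ for every ordering, so do the nearby spaces, and Proposition \ref{stab} applies.

Otherwise fix an ordering with $\lambda<1$, and let $\CC$ be its cone. Let $x\in\CC$ be a zero of the model map $\Psi$ with $D_\tau x=0$ for some $\tau$. Then $D_\tau Q(x)=0$. The coefficients in the last two cases of Lemma \ref{key} are strictly negative. So $Dx$ vanishes on three, and hence on all four, of the triples in any four-element set containing $\tau$. Repeating this gives $Dx=0$, that is $x=k$.

As $k$ is an isolated zero, the other zeros in $\CC$ form a compact subset of the interior. Let $\Omega$ be a neighbourhood of this set with compact closure in the interior. By the proof of Proposition \ref{unst}, for small $\eta>0$ all zeros of $\Psi+\eta\one$ in $\CC$ lie in $\Omega$. Hence $\deg(\Psi,\Omega)=(-1)^r$. So all nearby symplectic systems have a zero in $\Omega$, and by Lemma \ref{disj} it is not K\"ahler.
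\end{proof}

\subsection{Many factors}
For a smooth function $\phi$ with compact support in $\{(u,v):u<v\}$, put $H=(v-u)^2\phi$ and
\[
\mathcal R(\phi)=\frac12\iiint_{u<v<w}\frac{\big(H(u,w)-H(u,v)-H(v,w)\big)^2}{(v-u)(w-v)(w-u)}\ \Big/\iint_{u<v}\frac{H(u,v)^2}{(v-u)^2}.
\]
This continuous analogue of (\ref{ray}) is invariant under translations and dilations.

\begin{lemma}\label{cont}
There is $\phi\neq0$ with $\mathcal R(\phi)<3/4$ and $\iint\phi(u,v)(f(v)-f(u))=0$ for all bounded measurable $f$.
\end{lemma}

\begin{proof}
Take $0\neq\psi\in C_c^\infty(\mathbb R)$ and $g\in C^\infty_c(0,\infty)$, and put
\[
\phi(u,u+c)=g(c)\,\psi\Big(\frac u\Lambda\Big)-2g(2c)\Big(\psi\Big(\frac u\Lambda\Big)+\psi\Big(\frac{u-c}\Lambda\Big)\Big).
\]
The integral condition follows on substituting $u\mapsto u+c$ in the last term and then $c\mapsto c/2$ in the last two.

Let $H_0(c)=c^2(g(c)-4g(2c))$. As $\Lambda\to\infty$,
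\[
\mathcal R(\phi)\to\frac12\iint_{a,b>0}\frac{\big(H_0(a+b)-H_0(a)-H_0(b)\big)^2}{ab(a+b)}\ \Big/\int_0^\infty\frac{H_0(c)^2}{c^2}.
\]
Indeed, put $a=v-u$ and $b=w-v$, integrate the numerator over $u$, and divide by $\Lambda$. The result is at most $C\min(a,b)^2/(ab(a+b))$. It vanishes unless $a+b\geq1/C$ and $\min(a,b)\leq C$. So the convergence is dominated.

Write $H_0(c)=\sqrt c\;Y(\log c)$. With norms in $L^2(\mathbb R)$, the limit equals
\[
\frac12\int_0^1\frac{\big\|Y-\sqrt p\;Y(\cdot+\log p)-\sqrt{1-p}\;Y(\cdot+\log(1-p))\big\|^2}{\|Y\|^2}\,\frac{dp}{p(1-p)} .
\]
Now take $g(c)=c^{-3/2}\psi(\Theta^{-1}\log c)$. Then $Y(y)=\psi(y/\Theta)-\sqrt2\,\psi((y+\log2)/\Theta)$, and $\|Y'\|/\|Y\|\to0$ as $\Theta\to\infty$. The quotient of norms is at most $C\min(p,1-p)$. So the last expression tends to
\[
\frac12\int_0^1\frac{(\sqrt p+\sqrt{1-p}-1)^2}{p(1-p)}\,dp .
\]
This is at most $1/2$, because $0\leq\sqrt p+\sqrt{1-p}-1\leq\sqrt{p(1-p)}$.
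\end{proof}

\begin{prop}\label{many}
There is an absolute constant $C_0$ with the following property. Let $G=SU(n)$ or $SO(n)$, and suppose that $n_1+\dots+n_p\geq C_0\max(n_1,\dots,n_p)$ for some $p\leq s$. Then the standard $J$ has $\lambda_J<1$.
\end{prop}

\begin{proof}
Rescale the weights so that $I_1\cup\dots\cup I_p=[0,1]$. These $p$ intervals have length at most $1/C_0$. Take $\phi$ from Lemma \ref{cont}, with support in $[\frac12,\frac12+\delta]^2$, where $\delta$ is small. For $i<j\leq p$ put
\[
h_{ij}=\frac{t_{ij}^2}{m_im_j}\iint_{I_i\times I_j}\phi ,
\]
and let $h$ vanish on all other isotropy summands. On these pairs an additive function has the form $f_j-f_i$. By (\ref{kos}) and Lemma \ref{cont}, applied to a step function, $h\perp\ker L$.

Up to the common factor $n'^2$ and the rescaling, we have
\[
\langle h,h\rangle=\sum_{i<j\leq p}m_im_j\frac{h_{ij}^2}{t_{ij}^2},\qquad
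\langle Lh,h\rangle=\frac12\sum_{i<j<l\leq p}m_im_jm_l\frac{(h_{il}-h_{ij}-h_{jl})^2}{t_{ij}t_{jl}t_{il}}+\Sigma .
\]
Here $\Sigma$ comes from the triples with $i<j\leq p<l$. For large $C_0$, (\ref{cl}) and (\ref{kos}) give
\[
\Sigma\leq\sum_{i<j\leq p}m_im_j\frac{h_{ij}^2}{t_{ij}}\sum_{l>p}\frac{m_l}{t_{jl}^2}.
\]
If $h_{ij}\neq0$, then $t_{ij}\leq2\delta$ and the midpoint of $I_j$ is at most $3/4$. Also, $t_{jl}$ is at least half the distance from this midpoint to any point of $I_l$. So the inner sum is at most $4\int_{1/4}^\infty u^{-2}du=16$, and $\Sigma\leq32\delta\langle h,h\rangle$. Fix $\delta=1/200$.

The other two sums are integrals of step functions. There is a constant $C$, depending only on $\phi$, such that for large $C_0$
\[
|h_{il}-h_{ij}-h_{jl}|\leq C\min(t_{ij},t_{jl}),
\]
and the left side vanishes unless $t_{il}\geq1/C$. So the step functions are uniformly bounded. As the mesh tends to zero, they converge almost everywhere on $[0,1]^2$ and $[0,1]^3$ to the integrands of $\mathcal R(\phi)$. Hence for every sufficiently fine mesh, $\langle Lh,h\rangle/\langle h,h\rangle<3/4+32\delta<1$.
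\end{proof}

\begin{proof}[Proof of Theorem C (3), and existence in (4)]
Suppose that some subfamily of $n_1,\dots,n_s$ has sum at least $C_0$ times its largest member. Put it first and apply Propositions \ref{many} and \ref{unst}.

If there is no such subfamily, arrange $n_1\geq\dots\geq n_s$ and put $\Sigma_i=n_i+\dots+n_s$. Then $\Sigma_{i+1}<(1-1/C_0)\Sigma_i$. Thus $1\leq\Sigma_s\leq ne^{-(s-1)/C_0}$, that is $s\leq1+C_0\log n$. This proves (3).

Under the hypothesis of (4), Proposition \ref{many} applies to every ordering. So each of the $\KK(M)$ disjoint cones $\CC_J$ contains a non-K\"ahler Einstein metric.
\end{proof}

\section{The isometric problem}

It remains to prove the last sentence of Theorem C. Let $G=SU(n)$ and $s\geq3$, and let the $n_i$ be distinct. By a theorem of Onishchik \cite{On}, the identity component of the isometry group of any invariant metric on such a flag manifold is $G/Z(G)$.

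A homothety between two of our metrics is an isometry, since the Einstein constants agree. We may assume that it fixes the base point. It is then induced by an automorphism of $G$ preserving $K$. Such an automorphism is conjugation by a unitary or antiunitary map of $\mathbb C^n$ which permutes the subspaces $\mathbb C^{n_i}$. Their dimensions are distinct, so each is preserved. Hence every isotropy summand is preserved, and the two metrics coincide. This completes the proof of Theorem C.

For example, if $s\geq2C_0$ and $n=s(s+1)/2$, then $SU(n)/S(U(1)\times U(2)\times\dots\times U(s))$ carries at least $s!/2$ pairwise non-homothetic, non-K\"ahler invariant Einstein metrics.

\end{document}
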